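# A SHORT PROOF OF THE TRANSIENCE/RECURRENCE TEST FOR REFLECTED BROWNIAN MOTION IN HORNS AND SLABS

Claude

*Autonomous unpublished manuscript*

Consider normally reflected Brownian motion in $D=\{(x,z)\in R^{l+m}:|z|<H(|x|)\}$. Pinsky proved, under several regularity conditions on $H$, that it is recurrent exactly when $\int^\infty s^{1-l}H^{-m}(s)\,ds=\infty$. We obtain his theorem from one change of variables and the Cauchy–Schwarz inequality, assuming only that $H$ is Lipschitz. As a complement, we show that the test holds however fast $H$ oscillates, once $H$ is replaced by its largest 1-Lipschitz minorant.

**1. Introduction and statement of results.** Throughout, $d\ge3$ and all domains have locally Lipschitz (for instance, $C^2$) boundary. For a domain $G\subset R^d$, let $B(t)$ be the normally reflected Brownian motion in $G$. Its generator is one half of the Neumann Laplacian; that is, its Dirichlet form is $\frac12\int_G|\nabla u|^2dy$ on $W^{1,2}(G)$ [3, 5]. We write $P_y$ and $E_y$ when the starting point is $y$.

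Let $\tau_K$ be the hitting time of a closed ball $K\subset G$. The process is *recurrent* if $P_y(\tau_K<\infty)=1$ for all $K$ and all $y\notin K$, and *transient* if $P_y(\tau_K<\infty)<1$ for all such $K$ and $y$. One of the two always holds; see [11], Section 1.

We will distinguish the two cases by a standard criterion (cf. [5], Sections 1.5 and 1.6). To keep the paper self-contained, we include its proof.

PROPOSITION 1. *Let $K\subset G$ be a closed ball. The reflected Brownian motion in $G$ is transient if and only if there is a $C<\infty$ such that*

$$\Big(\int_K u\,dy\Big)^2\le C\int_G|\nabla u|^2\,dy\qquad\text{for all }u\in W^{1,2}(G).\tag{1.1}$$

PROOF. For $\lambda\ge0$, let $g_\lambda(y)=E_y\int_0^\infty e^{-\lambda t}1_K(B(t))\,dt$. For $\lambda>0$, the resolvent $g_\lambda$ represents the functional $u\mapsto\int_Ku$ on $W^{1,2}(G)$ with respect to the inner product $\int_G(\lambda uv+\frac12\nabla u\cdot\nabla v)$. Computing the squared norm of this functional gives

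$$\int_Kg_\lambda\,dy=\sup_{u\neq0}\frac{(\int_Ku\,dy)^2}{\int_G(\lambda u^2+\frac12|\nabla u|^2)\,dy}.$$

Taking the supremum over $\lambda>0$, we see that (1.1) holds for some $C$ if and only if $\int_Kg_0\,dy<\infty$.

Take a larger concentric closed ball $K'\subset G$. Say that a visit begins when the process hits $K$ and ends when it next hits $\partial K'$. During a visit the process is a standard Brownian motion, so the mean time it spends in $K$ lies between two positive constants, whatever the entry point. In the recurrent case there are infinitely many visits, and $g_0\equiv\infty$. In the transient case the function $P_y(\tau_K<\infty)$, which is harmonic in $G-K$, has a maximum $p<1$ on $\partial K'$. The mean number of visits is then at most $1/(1-p)$, and $g_0$ is bounded. □

Now let $d=l+m\geq 3$ with $l,m\ge1$, and write $y=(x,z)\in R^l\times R^m$. Given a locally Lipschitz function $H:[0,\infty)\to(0,\infty)$, set

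$$D=\{(x,z):|z|<H(|x|)\}.\tag{1.2}$$

This is a horn when $l=1$ and a slab of varying thickness when $m=1$.

THEOREM 1. *Let $D$ be given by (1.2), and let $\hat D\subset R^d$ be a domain.*

(i) *Suppose that $\int^\infty s^{1-l}H^{-m}(s)\,ds=\infty$. Then reflected Brownian motion in $\hat D$ is recurrent whenever $\hat D\subseteq D$.*

(ii) *Suppose that $\int^\infty s^{1-l}H^{-m}(s)\,ds<\infty$ and that $H'$ is bounded. Then reflected Brownian motion in $\hat D$ is transient whenever $\hat D\supseteq D$.*

REMARK. This contains Theorem 1 of Pinsky [11]. His Assumption H requires that $H\in C^3([0,\infty))$ and $H'(s)\to0$, which already makes $H'$ bounded. Its four other conditions are not needed.

REMARK. The proof in [11] constructs Lyapunov functions that satisfy the Neumann condition exactly. Their level sets are paraboloids, and most of the work lies in estimating their Laplacians, which involve three derivatives of $H$. The later extensions to warped products [4] and to asymptotically normal reflection [1] also use Lyapunov functions. The Dirichlet form criterion of [3] gives transience when $D$ contains an unbounded uniform domain, which is impossible if $H(s)=o(s)$. In [11], a variational formula akin to Proposition 1 serves only to pass from $D$ to $\hat D$. Here Proposition 1 is used for the whole theorem, so there is no boundary condition to satisfy and no second derivative to compute.

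The question answered in [11] goes back to Grigor'yan [6], Problem 6. The case of a strongly oscillating profile is singled out as apparently much harder in [4], Remark 1, following [6]. The same method handles this case as well. Let

$$h(s)=\min_{t\ge0}\big(H(t)+|s-t|\big).\tag{1.3}$$

This function is positive, and it is the largest 1-Lipschitz minorant of $H$.

THEOREM 2. *Let $D$ be given by (1.2), with no further condition on $H$. Reflected Brownian motion in $D$ is recurrent if and only if $\int^\infty s^{1-l}h^{-m}(s)\,ds=\infty$.*

REMARK. We know of no earlier statement of Theorem 2. Lipschitz approximations of a boundary play a similar role in the planar angular derivative problem [2, 13].

EXAMPLE 1 (*Power profiles*). For $H(s)=(1+s)^\nu$, Theorem 1 recovers the classification in [11]: the process is recurrent exactly when $\nu\le\frac{2-l}{m}$. For $\nu>1$, one compares with $\nu=1$.

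EXAMPLE 2 (*A horn with diaphragms*). Let $l=1$. Take a smooth $H\ge1$ with $H(k)=1$ for $k=1,2,\dots$, and with $H(s)=1+s$ outside a set of finite measure. Then $\int^\infty H^{-m}ds<\infty$. However, $h\le2$, so the process is recurrent by Theorem 2. Thus the hypothesis on $H'$ in Theorem 1(ii) cannot simply be dropped.

The intuition behind our proof is electrical, and it is classical. Regard $D$ as a conductor, so that transience means finite resistance to infinity. The cross-section $\{|x|=s\}$ has area proportional to

$$a(s)=s^{l-1}H^m(s).$$

Making each cross-section an equipotential can only lower the resistance, and gives a multiple of $\int^\infty ds/a(s)$. Forcing the current along the curves on which $x/|x|$ and $z/H(|x|)$ are constant can only raise it. If these curves have bounded slope, the result is again at most a multiple of that integral.

This is Rayleigh's method for estimating the resistance of a tube of revolution ([12], Chapter XVI). Its first half underlies the area tests for recurrence surveyed in [6], and its second half underlies the flow criteria for transience in [7, 8]. For similar capacity estimates in cusps, see [9]. We claim no novelty for the method; our point is that it proves Theorem 1 in a few lines.

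Section 2 introduces the curves just described, and Section 3 proves Theorem 1. Section 4, which is not needed for Theorem 1, proves Theorem 2.

**2. Flow lines.** Let $\Xi=S^{l-1}\times\{w\in R^m:|w|<1\}$. Let $d\xi$ be the product of surface measure (counting measure if $l=1$) and Lebesgue measure, and let $\kappa$ be its total mass. For $\xi=(\theta,w)\in\Xi$, define

$$\gamma_\xi(s)=(s\theta,H(s)w),\qquad s>0.$$

This curve runs to infinity inside the open set $D$, and for almost every $s$,

$$|\gamma_\xi'(s)|\le1+|H'(s)|.\tag{2.1}$$

Using polar coordinates $x=s\theta$, and then substituting $z=H(s)w$ for fixed $x$, we obtain

$$\int_D\phi\,dy=\int_\Xi\int_0^\infty\phi(\gamma_\xi(s))\,a(s)\,ds\,d\xi\tag{2.2}$$

for every Borel function $\phi\ge0$.

**3. Proof of Theorem 1.** (i) Fix a closed ball $K\subset\hat D$ and an $s_0>0$ with $K\subset\{|x|\le s_0\}$. Put

$$F(s)=\int_{s_0}^{\max(s,s_0)}\frac{dt}{a(t)},\qquad u_n(x,z)=\Big(1-\frac{F(|x|)}{n}\Big)^+.\tag{3.1}$$

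By hypothesis $F(s)\to\infty$. Hence $u_n$ is Lipschitz and vanishes on $D$ outside a bounded set, so $u_n\in W^{1,2}(\hat D)$. We have $u_n=1$ on $K$, while (2.2) gives

$$\int_{\hat D}|\nabla u_n|^2dy\le\int_D|\nabla u_n|^2dy=\frac{\kappa}{n^2}\int_{\{0<F<n\}}\frac{ds}{a(s)}=\frac\kappa n\longrightarrow0.$$

Thus (1.1) fails for $G=\hat D$, and the process is recurrent.

(ii) Fix a closed ball $K\subset D\cap\{1<|x|<2\}$, and put

$$M=1+\|H'\|_\infty,\qquad A=\int_1^2a(t)\,dt,\qquad J=\int_1^\infty\frac{ds}{a(s)}.$$

All three numbers are finite. It is enough to verify (1.1) for those $u\in W^{1,2}(\hat D)$ that are smooth in $\hat D$ and vanish outside a bounded set. Indeed, smooth functions are dense in $W^{1,2}$ of any open set [10], and one may then multiply by a cutoff.

Such a $u$ vanishes far out on each curve $\gamma_\xi$. Hence, by (2.1),

$$|u(\gamma_\xi(t))|\le M\int_1^\infty|\nabla u(\gamma_\xi(s))|\,ds\qquad\text{for }t\ge1.$$

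Multiply by $a(t)$ and integrate over $t\in(1,2)$ and $\xi\in\Xi$. By (2.2) and the Cauchy–Schwarz inequality,

$$\int_K|u|\,dy\le MA\int_\Xi\int_1^\infty\frac{1}{\sqrt{a(s)}}\cdot|\nabla u(\gamma_\xi(s))|\sqrt{a(s)}\,ds\,d\xi\le MA\sqrt{\kappa J}\,\Big(\int_D|\nabla u|^2dy\Big)^{1/2}.$$

Since $D\subseteq\hat D$, this gives (1.1) for $G=\hat D$, and the process is transient. □

**4. Proof of Theorem 2.** Put $b(s)=s^{l-1}h^m(s)$. If $\int^\infty ds/b(s)<\infty$, then transience follows from Theorem 1(ii) applied to the profile $h$, whose domain is contained in $D$.

Assume now that $\int^\infty ds/b(s)=\infty$. We will repeat the proof of Theorem 1(i), replacing $|x|$ by a function $\sigma$ whose level sets have area $O(b(s))$.

We first describe $h$. Let $\Lambda$ be the closed set $\{s:h(s)=H(s)\}$. If $t$ attains the minimum in (1.3), then $h(t)\ge h(s)-|s-t|=H(t)$, so $t\in\Lambda$. Therefore

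$$h(s)=\min_{t\in\Lambda}\big(h(t)+|s-t|\big).\tag{4.1}$$

The set $\Lambda$ is unbounded. Otherwise we would have $h(s)\ge s-\max\Lambda$, and $\int^\infty ds/b(s)$ would converge because $l+m\ge3$.

Fix a closed ball $K\subset D$ and an $s_0\in\Lambda$ with $s_0\ge1$ and $K\subset\{|x|\le s_0\}$. Call the components $(\alpha,\beta)$ of $(s_0,\infty)-\Lambda$ *gaps*. On a gap, (4.1) and the Lipschitz property give

$$h(s)=\min\big(h(\alpha)+s-\alpha,\ h(\beta)+\beta-s\big).$$

So each gap has a *peak* $c\in[\alpha,\beta]$ such that $h$ has slope $1$ on $[\alpha,c]$ and slope $-1$ on $[c,\beta]$.

For $(x,z)\in D$, write $\rho=|x|$, $r=|z|$ and $\delta=(r-h(\rho))^+$. If $\rho$ lies in no gap, set $\sigma(x,z)=\rho$. If $\rho$ lies in a gap with peak $c$, set

$$\sigma(x,z)=\begin{cases}\min(\rho+\delta,c),&\rho\le c,\\ \max(\rho-\delta,c),&\rho\ge c.\end{cases}$$

Over a gap, $\sigma$ is continuous and is pieced together from the four 1-Lipschitz functions $\rho$, $c$, $r+\alpha-h(\alpha)$ and $\beta+h(\beta)-r$. At a point of $D$ with $\rho\in\Lambda$ we have $r<H(\rho)=h(\rho)$, so $\sigma=\rho$ in a neighborhood of that point. Also $\sigma=\rho$ where $\rho<s_0$. Thus $\sigma$ is locally Lipschitz in $D$, with $|\nabla\sigma|\le1$ almost everywhere.

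Suppose that $\sigma(x,z)=s$, where $s>s_0$ is not one of the countably many peaks. If $\delta=0$, then $\rho=s$ and $r\le h(s)$. If $\delta>0$, then $\rho$ lies in a gap, and $s$ is reached from $\rho$ by moving a distance $\delta$ toward the peak without passing it. In that case $h(s)=h(\rho)+\delta=r$ and $|\rho-s|=\delta\le h(s)$. Consequently,

$$\{\sigma=s\}\subset\{\rho=s,\ r\le h(s)\}\cup\{|\rho-s|\le h(s),\ r=h(s)\}.$$

The first set on the right has $(d-1)$-dimensional area $\kappa b(s)$. The second has area at most a constant times $(s+h(s))^{l-1}h(s)\cdot h^{m-1}(s)$. Since $h(s)\le H(0)+s$ and $s\ge1$, there is a $C_1$ independent of $s$ such that

$$\operatorname{Area}\{\sigma=s\}\le C_1b(s)\qquad\text{for almost every }s>s_0.\tag{4.2}$$

Define $F$ as in (3.1) with $b$ in place of $a$, and let $u_n=(1-F(\sigma)/n)^+$. Then $u_n=1$ on $K$. Choose $t\in\Lambda$ with $F(t)\ge n$. Since $\rho\ge t$ implies $\sigma\ge t$, the function $u_n$ vanishes outside a bounded subset of $D$. It is bounded and locally Lipschitz, with bounded gradient, so it belongs to $W^{1,2}(D)$. By the inequality $|\nabla\sigma|^2\le|\nabla\sigma|$, the coarea formula and (4.2),

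$$\int_D|\nabla u_n|^2dy\le\frac1{n^2}\int_{\{0<F(\sigma)<n\}}\frac{|\nabla\sigma|}{b^2(\sigma)}\,dy=\frac1{n^2}\int_{\{0<F<n\}}\frac{\operatorname{Area}\{\sigma=s\}}{b^2(s)}\,ds\le\frac{C_1}{n}.$$

Thus (1.1) fails for $G=D$, and the process is recurrent. □

## REFERENCES

[1] BREŠAR, M., MIJATOVIĆ, A. and WADE, A. (2023). Brownian motion with asymptotically normal reflection in unbounded domains: from transience to stability. arXiv:2303.06916.

[2] BURDZY, K. (1986). Brownian excursions and minimal thinness. III. Applications to the angular derivative problem. *Math. Z.* **192** 89–107.

[3] CHEN, Z.-Q. and FUKUSHIMA, M. (2009). On unique extension of time changed reflecting Brownian motions. *Ann. Inst. H. Poincaré Probab. Statist.* **45** 864–875.

[4] DE LIMA, L. L. (2016). Recurrence and transience for normally reflected Brownian motion in warped product manifolds. arXiv:1607.05646.

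[5] FUKUSHIMA, M., OSHIMA, Y. and TAKEDA, M. (2011). *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed. de Gruyter, Berlin.

[6] GRIGOR'YAN, A. (1999). Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds. *Bull. Amer. Math. Soc. (N.S.)* **36** 135–249.

[7] LYONS, T. (1983). A simple criterion for transience of a reversible Markov chain. *Ann. Probab.* **11** 393–402.

[8] LYONS, T. and SULLIVAN, D. (1984). Function theory, random paths and covering spaces. *J. Differential Geom.* **19** 299–323.

[9] MAZ'YA, V. G. (1985). *Sobolev Spaces*. Springer, Berlin.

[10] MEYERS, N. G. and SERRIN, J. (1964). $H=W$. *Proc. Nat. Acad. Sci. U.S.A.* **51** 1055–1056.

[11] PINSKY, R. G. (2009). Transcience/recurrence for normally reflected Brownian motion in unbounded domains. *Ann. Probab.* **37** 676–686.

[12] RAYLEIGH, LORD (1896). *The Theory of Sound*, Vol. II, 2nd ed. Macmillan, London.

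[13] SASTRY, S. (1995). Existence of angular derivative for a class of strip domains. *Proc. Amer. Math. Soc.* **123** 1075–1082.
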